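# A short proof of Brändén's theorem on diamond products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extending a theorem of Wagner, Brändén proved that the diamond product with a polynomial whose zeros lie in $[-1,0]$ preserves real-rootedness and interlacing. Under strict hypotheses it also preserves simple zeros and strict interlacing. We give a short, self-contained proof of the whole theorem. The value of the product at a point of the upper half-plane is a coefficient of a univariate polynomial with all its zeros in the lower half-plane, so it is nonzero by the Gauss–Lucas theorem. The other assertions follow by applying this fact to linear combinations. The argument also determines exactly when strict interlacing is preserved.

## 1. Introduction

The *diamond product* of two polynomials is

$$
f\Diamond h=\sum_{k\ge0}\frac{f^{(k)}(x)}{k!}\,\frac{h^{(k)}(x)}{k!}\,x^k(x+1)^k .
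$$

A *real-rooted* polynomial is a nonzero real polynomial with only real zeros; nonzero constants are included. Let $f$ and $g$ be real-rooted, with zeros $\alpha_1\le\dots\le\alpha_n$ and $\beta_1\le\dots\le\beta_{n-1}$ respectively. We write $g\preceq f$ if

$$
\alpha_1\le\beta_1\le\alpha_2\le\dots\le\beta_{n-1}\le\alpha_n .
$$

We write $g\prec f$ if all these inequalities are strict. Equivalently, $g\preceq f$ and the two polynomials have no common zero.

The main result of [3] is the following. It is Theorem 12 in the arXiv version, whose numbering we use.

**Theorem 1 (Brändén).** *Let $f$ and $h$ be real-rooted, with all zeros of $h$ in $[-1,0]$.*

*(a) The polynomial $f\Diamond h$ is real-rooted. If $g\preceq f$, then $g\Diamond h\preceq f\Diamond h$.*

*(b) Suppose that the zeros of $h$ are simple and lie in $(-1,0)$, and that the zeros of $f$ are simple. Then the zeros of $f\Diamond h$ are simple. If $g\prec f$, then $g\Diamond h\prec f\Diamond h$.*

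### Earlier proofs

Wagner [11], settling a conjecture of Brenti [6], proved that $f\Diamond h$ has all its zeros in $[-1,0]$ when both factors do. The later proofs known to me are these.

- **Brändén [3]** proves Theorem 1 through a general criterion for linear operators, which rests on Sturm sequences and strict log-concavity. He checks its hypotheses with a theorem of Laguerre and a refinement of the Hermite–Poulain theorem. He concludes with the Obreschkoff–Dedieu theorem and a limiting argument. The method is extended to other products in [4].

- **Fisk [8, §11.14]** obtains real-rootedness results for the diamond product by identifying it as a diagonal of a polynomial in three variables.

- **Brändén, Ferroni and Jochemko [5, §2]** give the shortest direct proof of Wagner's theorem that I know. Using a binomial identity of Nanjundiah, they write a homogenized form of the product as a coefficient of a polynomial in three variables. They then apply closure properties of multivariate stable polynomials. Their statement corresponds to both factors having all zeros in $[-1,0]$, and it does not include (b).

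- **Tang and Liu [10, §5]** prove real-rootedness for a family of products containing $\Diamond$. They use the Borcea–Brändén symbol theorem [1], the polarization theorem for stable polynomials, and the zeros of Laguerre polynomials.

- **Cheng and Xin [7, §3]** deduce a weighted form of Wagner's theorem from the Brändén–Ottergren classification of multiplier sequences for Laguerre bases.

### What is new

The contribution is the proof of Theorem 1 in Section 3. It has two main points.

1. Real-rootedness follows from Taylor's formula and the Gauss–Lucas theorem, applied to one explicitly factored polynomial in one variable.
2. Part (b) follows from the same statement by a boundedness argument. The only further computation is that of $1\Diamond h$ and $x\Diamond h$.

The proof uses no multivariate stability, composition theorem, classification of operators, binomial identity or Sturm sequence. It does not approximate by polynomials with simple zeros. It needs two elementary classical facts, both proved in Section 2, and neither involves the diamond product.

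As a by-product, Theorem 4 replaces the hypothesis on $h$ for strict interlacing by a necessary and sufficient one. I have not seen that statement elsewhere.

Two ideas have precedents. Exhibiting the product as a single coefficient is also the strategy of [5], with a different formula. Applying an operator to $G-wF$ is the classical device behind Bernstein-type inequalities [2, 9], and [3] uses real linear combinations in a similar way.

## 2. Two classical facts

Let $H=\{z\in\mathbb C:\operatorname{Im}z>0\}$. The first fact is the Gauss–Lucas theorem for a half-plane. The second is a form of the Hermite–Biehler theorem. See [9] for background on both.

**Lemma 2.** *If all zeros of a nonconstant polynomial $P\in\mathbb C[t]$ have negative imaginary part, then so do all zeros of $P'$.*

*Proof.* Let $r_j$ be the zeros of $P$. If $\operatorname{Im}t\ge0$, every term of $P'(t)/P(t)=\sum_j 1/(t-r_j)$ has negative imaginary part. Hence $P'(t)\neq0$. ∎

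**Lemma 3.** *Let $f,g$ be real polynomials with positive leading coefficients, with $f$ real-rooted and $\deg f=\deg g+1$. Then $g\preceq f$ if and only if $\operatorname{Im}(g/f)<0$ on $H$.*

*Proof.* The relation $g\preceq f$ says that $g$ is real-rooted and that, in every interval $(-\infty,s]$, the number of zeros of $f$ minus the number of zeros of $g$ is $0$ or $1$. So cancelling a common zero affects neither condition, and we may assume that $f$ and $g$ are coprime. Let $\alpha_1\le\dots\le\alpha_n$ be the zeros of $f$.

If $g\prec f$, then $g(\alpha_k)$ and $f'(\alpha_k)$ both have sign $(-1)^{n-k}$. Thus $g/f=\sum_k c_k/(x-\alpha_k)$ with all $c_k>0$, and this has negative imaginary part on $H$.

Conversely, suppose that $\operatorname{Im}(g/f)<0$ on $H$. Near a zero $\alpha$ of $f$ of multiplicity $r$, we have $g/f\sim c(x-\alpha)^{-r}$ with $c$ real and nonzero. Putting $x=\alpha+\varepsilon e^{i\theta}$ and letting $\varepsilon\downarrow0$ gives $c\sin r\theta\ge0$ for all $0<\theta<\pi$. Hence $r=1$ and $c>0$. So $g/f$ runs from $+\infty$ to $-\infty$ on each of the $n-1$ intervals $(\alpha_k,\alpha_{k+1})$. Each of them contains a zero of $g$, and these are all the zeros of $g$. ∎

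## 3. Proof of Theorem 1

We may take $f,g,h$ monic. Write $h=\prod_{j=1}^m(x-b_j)$ with $b_j\in[-1,0]$, and define the linear operator

$$
T:\mathbb C[x]\to\mathbb C[x],\qquad TF=F\Diamond h .
$$

If $F$ is monic of degree $n$, then $TF$ has degree $n+m$ and leading coefficient $\sum_k\binom nk\binom mk>0$.

**Step 1. If $F\in\mathbb C[x]$ has no zero in $H$, then neither does $TF$.**

Fix $z\in H$ and consider the polynomial

$$
P(t)=F(z+t)\cdot t^m\,h\!\left(z+\frac{z(z+1)}{t}\right).
$$

By Taylor's formula, its two factors are

$$
\sum_k\frac{F^{(k)}(z)}{k!}\,t^k
\qquad\text{and}\qquad
\sum_k\frac{h^{(k)}(z)}{k!}\,z^k(z+1)^k\,t^{m-k}.
$$

So the coefficient of $t^m$ in $P$ is $(TF)(z)$.

On the other hand, $P(t)=h(z)\,F(z+t)\prod_{j=1}^m(t+v_j)$, where

$$
v_j=\frac{z(z+1)}{z-b_j}=z+1+b_j+\frac{b_j(b_j+1)}{z-b_j}.
$$

Since $b_j(b_j+1)\le0$, each $v_j$ lies in $H$. The zeros of $F(z+t)$ satisfy $\operatorname{Im}t\le-\operatorname{Im}z$. Thus $P$ has degree at least $m$, and all its zeros have negative imaginary part. Applying Lemma 2 $m$ times gives

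$$
(TF)(z)=P^{(m)}(0)/m!\ne0 .
$$

**Step 2. If $F$ has no zero in $H$ and $G\in\mathbb C[x]$, then every value of $TG/TF$ on $H$ is a value of $G/F$ on $H$.**

If $G/F$ omits the value $w$ on $H$, then $G-wF$ has no zero in $H$. By Step 1, neither does $TG-wTF$. So $TG/TF$ omits $w$ as well.

**Step 3. Proof of (a).**

By Step 1, the real polynomial $Tf$ has no zero in $H$, so it is real-rooted. If $g\preceq f$, then $\operatorname{Im}(g/f)<0$ on $H$ by Lemma 3. By Step 2, $\operatorname{Im}(Tg/Tf)<0$ on $H$. By Lemma 3 again, $Tg\preceq Tf$.

**Step 4. Proof of (b).**

Let $g\prec f$ and put $F=f+ig$. Then $F$ has no real zero, because $f$ and $g$ have no common zero. It has no zero in $H$, because $g/f\ne i$ there by Lemma 3. Since $\deg F\ge1$, the rational functions $1/F$ and $x/F$ are bounded on $H$. By Step 2, so are

$$
\frac{T1}{TF}=\frac{h}{Tf+iTg}
\qquad\text{and}\qquad
\frac{Tx}{TF}=\frac{xh+x(x+1)h'}{Tf+iTg}.
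$$

A common zero of $Tf$ and $Tg$ is real by (a), so it lies on the boundary of $H$. By boundedness it is a zero of both numerators, hence of both $h$ and $x(x+1)h'$. There is no such point, since the zeros of $h$ are simple and differ from $0$ and $-1$. Together with (a), this gives $Tg\prec Tf$.

Finally, if $f$ is nonconstant with simple zeros, then $f'\prec f$ by Rolle's theorem. Hence $T(f')\prec Tf$, and $Tf$ has simple zeros. If $f=1$, then $Tf=h$ has simple zeros by hypothesis. ∎

## 4. Complements

The proof of Theorem 1 is complete and does not depend on this section.

### 4.1. The exact condition for strict interlacing

**Theorem 4.** *Let $h$ be real-rooted with all zeros in $[-1,0]$, and let $\mu(b)$ be the multiplicity of $b$ as a zero of $h$. If $g\prec f$ and $\deg f=n$, then*

$$
\gcd(f\Diamond h,\;g\Diamond h)=x^{\mu(0)}(x+1)^{\mu(-1)}\prod_{-1<b<0}(x-b)^{\max(\mu(b)-n,\,0)} .
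$$

*In particular, $g\Diamond h\prec f\Diamond h$ if and only if $h(0)h(-1)\ne0$ and no zero of $h$ has multiplicity greater than $\deg f$.*

*Proof.* Take $f,g,h$ monic. Put $h_k=x^k(x+1)^kh^{(k)}/k!$ and $D=\gcd(h_0,\dots,h_n)$. At $b\in\{0,-1\}$, each $h_k$ vanishes to order at least $\mu(b)$, with equality for $k=0$. At any other $b$, the least order of vanishing among $h_0,\dots,h_n$ is $\max(\mu(b)-n,0)$. So $D$ is the displayed product.

Let $E=\gcd(Tf,Tg)$. By the definition of $\Diamond$, $D$ divides $E$.

For the converse, let $F=f+ig$ and $0\le k\le n$. As in Step 4, $x^k/F$ is bounded on $H$, so $T(x^k)/TF$ is bounded on $H$ and has no real pole. Since $E$ is real-rooted and divides $TF$, it divides

$$
T(x^k)=h_k+\sum_{j<k}\binom kj x^{k-j}h_j .
$$

By induction on $k$, it divides $h_0,\dots,h_n$. Thus $E=D$. The last assertion follows from Theorem 1(a). ∎

### 4.2. Wagner's theorem

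Suppose that $f$ and $h$ are monic and both have all their zeros in $[-1,0]$. By Rolle's theorem, so do their nonzero derivatives. For real $x\notin[-1,0]$, every nonzero term in the sum defining $(f\Diamond h)(x)$ therefore has the sign of the first term $f(x)h(x)\ne0$. With Theorem 1(a), this shows that all zeros of $f\Diamond h$ lie in $[-1,0]$.

### 4.3. Brändén's second product

It is remarked in [3] that Theorem 1 also holds with $T$ replaced by

$$
SF=\sum_k \frac{F^{(k)}(x)\,h^{(k)}(x)}{k!}\,x^k(x+1)^k .
$$

Only Step 1 changes. In its notation, Taylor's formula for $h$ gives

$$
(SF)(z)=h(z)\left[\prod_{j=1}^m\Big(1+v_j\frac{d}{dt}\Big)F(z+t)\right]_{t=0}.
$$

Let $v\in H$, and let $Q$ have no zero with $\operatorname{Im}t\ge0$. Then $Q+vQ'$ has no such zero either, because $\operatorname{Im}(Q'/Q)\le0<\operatorname{Im}(-1/v)$ on that half-plane. Hence $(SF)(z)\ne0$. The operator $S$ also raises degrees by $m$ and keeps leading coefficients positive, and $S1=T1$, $Sx=Tx$. So Steps 2–4 apply unchanged.

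### 4.4. Brändén's operator criterion

Our proof bypasses the general criterion [3, Theorem 4]. For completeness we prove it too. The argument is Brändén's sign argument, shortened so that it needs neither Sturm sequences nor log-concavity. In the notation of [3], take $p_k=\phi(f^{(k)})$ and $d=d_\phi(f)$, changing the sign of $f$ if necessary. The cases $d\le0$ hold by definition.

**Proposition 5.** *Let $d\ge1$, and let $p_0,\dots,p_d$ be real polynomials with positive leading coefficients and $\deg p_{k-1}=\deg p_k+1$ for $1\le k\le d$. Suppose that $p_0$ and $p_1$ have no common real zero, that $p_d\prec p_{d-1}$, and that $Q_\xi(t)=\sum_kp_k(\xi)t^k/k!$ is real-rooted for every real $\xi$. Then $p_d\prec\dots\prec p_1\prec p_0$.*

*Proof.* We use induction on $d$, the case $d=1$ being a hypothesis. Let $d\ge2$. Every $Q_\xi$ is nonconstant, since $p_{d-1}$ and $p_d$ have no common zero. If $\xi$ is a real zero of $p_1$, then $Q_\xi(0)\ne0=Q_\xi'(0)$. Summing over the zeros $r$ of $Q_\xi$, we get

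$$
\frac{p_2(\xi)}{p_0(\xi)}=\Big(\frac{Q_\xi'}{Q_\xi}\Big)'(0)=-\sum_r\frac1{r^2}<0 .
$$

In particular, $p_1$ and $p_2$ have no common real zero. Every $Q_\xi'$ is real-rooted by Rolle's theorem, so induction gives $p_d\prec\dots\prec p_1$.

Thus $p_2$ alternates in sign at the zeros of $p_1$ and is positive at the largest. By the displayed inequality, $p_0$ alternates in sign at these zeros and is negative at the largest. Given its degree and leading coefficient, $p_0$ has a zero in each open interval into which the zeros of $p_1$ divide $\mathbb R$. Hence $p_1\prec p_0$. ∎

## References

1. J. Borcea and P. Brändén, *Multivariate Pólya–Schur classification problems in the Weyl algebra*, Proc. London Math. Soc. 101 (2010), 73–104.
2. N. G. de Bruijn, *Inequalities concerning polynomials in the complex domain*, Indag. Math. 9 (1947), 591–598.
3. P. Brändén, *On operators on polynomials preserving real-rootedness and the Neggers–Stanley conjecture*, J. Algebraic Combin. 20 (2004), 119–130; arXiv:math/0303147.
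4. P. Brändén, *On linear transformations preserving the Pólya frequency property*, Trans. Amer. Math. Soc. 358 (2006), 3697–3716; arXiv:math/0403364.
5. P. Brändén, L. Ferroni and K. Jochemko, *Preservation of inequalities under Hadamard products*, arXiv:2408.12386.
6. F. Brenti, *Unimodal, log-concave and Pólya frequency sequences in combinatorics*, Mem. Amer. Math. Soc. 81 (1989), no. 413.
7. Y. Cheng and G. Xin, *Weighted Euler transforms, real-rootedness, and γ-positivity*, arXiv:2611.17839.
8. S. Fisk, *Polynomials, roots, and interlacing*, arXiv:math/0612833.
9. Q. I. Rahman and G. Schmeisser, *Analytic Theory of Polynomials*, Oxford University Press, 2002.
10. H. Tang and L. L. Liu, *Real zeros of w-polynomials: cycles and complete cutsets*, arXiv:2611.00912.
11. D. G. Wagner, *Total positivity of Hadamard products*, J. Math. Anal. Appl. 163 (1992), 459–483.
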